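\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem{Def}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Waring's problem for complex polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every complex polynomial is a sum of fewer than $n$
$n$-th powers of polynomials when $n\geq 10$, and of at most
$\frac{2}{3}n+3$ of them when $n\geq 35$. This disproves a conjecture
of Heilbronn.
\end{abstract}
\maketitle

\section{Introduction}

In \cite[Problem 2.26]{hayman}, Heilbronn asked for the least number of
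$n$-th powers needed to represent every entire function. By
substitution, it is enough to solve
\begin{equation}\label{waring}
f_1(z)^n+f_2(z)^n+\cdots+f_s(z)^n=z.
\end{equation}
For $n\geq 2$, the identity
$\sum_{\zeta^n=1}\zeta^{-1}(1+\zeta z)^n=n^2z$ gives a solution with
$s=n$, and this was expected to be the shortest one (see
\cite{ns}, \cite{gh}, \cite{kim}).

\begin{conj}[Heilbronn's conjecture]
If $s<n$, equation~\eqref{waring} has no solution in complex
polynomials, nor even in entire functions.
\end{conj}

The conjecture is true for polynomials of degree one. One reason is
that short linear relations among $n$-th powers of such polynomials are
trivial. Powers of quadratic polynomials do satisfy short non-trivial
relations. We find one that can be deformed in every direction, and
obtain the

\begin{main}
If $n\geq 10$, every complex polynomial of degree at most $2n$ is a sum
of $n-1$ $n$-th powers of polynomials of degree at most two. If
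$n\geq 35$, then
$$\left\lceil\frac{2n+1}{3}\right\rceil+2$$
such powers are enough.
\end{main}

The theorem applies to the polynomial $z$. Hence the conjecture fails
for every $n\geq 10$, and the same numbers of powers represent every
element of every unital $\C$-algebra. A count of parameters shows that a
general polynomial of degree $2n$ needs at least
$\lceil(2n+1)/3\rceil$ powers of quadratics, so the second bound is
within two of the best possible. The theorem also disproves the
conjecture of Lundqvist, Oneto, Reznick and Shapiro~\cite{lors} on the
maximal rank of binary forms (Corollary~\ref{forms}).

To our knowledge, no polynomial solution of~\eqref{waring} with $s<n$
was known, for any $n$. Newman and Slater~\cite{ns} for polynomials, and
Hayman~\cite{hayman2} for entire functions, used Wronskians to bound $s$
from below by a quantity of order $\sqrt n$. Examples of Molluzzo (see
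\cite{ns}, \cite{gh}) show that this is the right order for the Fermat
equation, where the right hand side is $1$, but they do not
represent~$z$. We do not improve the lower bound, and the order of
growth of the least $s$ in~\eqref{waring} remains open.

The relations we start from are of the type studied by
Reznick~\cite{reznick}. Tangent spaces at configurations built from roots
of unity were used by Fr\"oberg, Ottaviani and Shapiro~\cite{fos} to
represent \emph{general} forms. The usual way to pass from general forms
to all forms, as in Blekherman and Teitler~\cite{bt}, is to write zero as
the difference of two equal general sums, which doubles the number of
terms. We replace this trivial relation by one that is half as long.

Section~\ref{relations} reduces the problem to the non-vanishing of some
determinants of size three at a root of an explicit polynomial. In
Section~\ref{parameter} we select this root by means of a $p$-adic
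valuation, which gives the

\begin{thm}\label{prime}
Let $n$ and $k$ be positive integers with $3k>2n$. Assume that there is a
prime $p$ such that
$$k<p\leq \frac{n+k}{2}.$$
Then every complex polynomial of degree at most $2n$ is a sum of $k+2$
$n$-th powers of polynomials of degree at most two.
\end{thm}

The main theorem is deduced in Section~\ref{count}, apart from four
exponents that are treated in the appendix.

\section{Deforming a relation among powers}\label{relations}

It is convenient to use Laurent polynomials. Set
$$V:=\C z^{-1}\oplus\C\oplus\C z,\qquad
W:=\bigoplus_{e=-n}^{n}\C z^e.$$
Multiplication by $z$ and by $z^n$ identifies $V$ and $W$ with the spaces
of polynomials of degree at most $2$ and at most $2n$. Our task is
therefore to write each element of $W$ as a short sum of $n$-th powers of
elements of $V$.

\subsection{From one relation to all polynomials}

\begin{lem}\label{open}
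Let $g_1,\dots,g_k,h_1,\dots,h_r$ be elements of $V$, and let $H$ be the
span of $h_1^n,\dots,h_r^n$. Assume that
$$g_1^n+\cdots+g_k^n\in H\qquad\text{and}\qquad
g_1^{n-1}V+\cdots+g_k^{n-1}V+H=W.$$
Then every element of $W$ is a sum of $k+r$ $n$-th powers of elements
of~$V$.
\end{lem}

\begin{proof}
Consider the polynomial map
$$\Phi:V^k\times\C^r\to W,\qquad
(f,c)\mapsto\sum_{i=1}^k f_i^n+\sum_{i=1}^r c_ih_i^n.$$
By the first assumption, $\Phi$ vanishes at a point
$(g_1,\dots,g_k,c)$. By the second one, its differential at this point
is onto. The image of $\Phi$ thus contains a neighbourhood of $0$. This
image is stable under scalar multiplication, because
$\Phi(\lambda f,\lambda^nc)=\lambda^n\Phi(f,c)$, so it is the whole
of~$W$. Finally, each $c_ih_i^n$ is the $n$-th power of an element
of~$V$.
\end{proof}

\subsection{An orbit under roots of unity}

For the rest of this section, $k$ is an integer with
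$$\frac{2n}{3}<k\leq n.$$
Define polynomials $A_e\in\Z[X]$ by
$$\left(1+z+Xz^{-1}\right)^n=\sum_{e=-n}^nA_e(X)\,z^e.$$
For $0\leq j\leq n$, the multinomial formula gives
\begin{equation}\label{coefficients}
A_j(X)=\sum_{0\leq l\leq (n-j)/2}c_{j,l}\,X^l,\qquad
c_{j,l}=\frac{n!}{l!\,(l+j)!\,(n-j-2l)!},
\end{equation}
and
\begin{equation}\label{symmetry}
A_{-j}(X)=X^jA_j(X).
\end{equation}

Let $x\in\C$ be a root of $A_k$. It is non-zero, since
$A_k(0)=\binom nk$. Let $\omega$ be a primitive $k$-th root of unity, and
set
$$g(z):=1+z+xz^{-1},\qquad g_i(z):=g(\omega^iz)\quad(1\leq i\leq k).$$
Summing over the orbit keeps only the exponents divisible by $k$. As
$2k>n$, these are $-k$, $0$ and $k$. By~\eqref{symmetry}, the single
condition $A_k(x)=0$ removes two of them, and we are left with the
relation
\begin{equation}\label{relation}
g_1^n+\cdots+g_k^n=kA_0(x)\cdot 1^n.
\end{equation}

\subsection{The tangent space in coordinates}

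Whenever $A_e(x)\neq0$, we write
$$\rho_e:=\frac{xA_e'(x)}{A_e(x)}.$$
Formula~\eqref{symmetry} gives $\rho_{-j}=j+\rho_j$.

\begin{Def}\label{admissible}
A complex number $x$ is admissible for $(n,k)$ if
\begin{enumerate}
\item it is a simple root of $A_k$,
\item $A_j(x)\neq0$ for $1\leq j\leq n$, $j\neq k$,
\item for $1\leq j\leq n-k$, the number
$$\Delta_j:=\rho_{j-k}-2\rho_j+\rho_{j+k}
=k-j+\rho_{k-j}-2\rho_j+\rho_{k+j}$$
is non-zero.
\end{enumerate}
\end{Def}

Since $n-k<k/2$, the second condition ensures that the $\Delta_j$ are
defined.

\begin{prop}\label{criterion}
If there is an admissible number for $(n,k)$, then every element of $W$
is a sum of $k+2$ $n$-th powers of elements of $V$.
\end{prop}

\begin{proof}
Build the $g_i$ from an admissible $x$ and set
$T:=\sum_i g_i^{n-1}V$. For an integer $j$, let $W_j\subset W$ be the span
of the monomials $z^e$ with $e\equiv j$ modulo $k$. These are the
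eigenspaces of the substitution $z\mapsto\omega z$. This substitution
preserves $T$, so $T$ contains the component in $W_j$ of each of its
elements. We apply this to the three elements
\begin{align*}
g^{n-1}\cdot g&=\sum_e A_e(x)\,z^e,\\
g^{n-1}\cdot n(z-xz^{-1})&=\sum_e eA_e(x)\,z^e,\\
g^{n-1}\cdot nxz^{-1}&=\sum_e xA_e'(x)\,z^e.
\end{align*}

Let first $1\leq j\leq k/2$. Then $j-2k\leq-3k/2<-n$ and $j+2k>n$. The
exponents that occur in $W_j$ are thus $j-k$ and $j$, together with $j+k$
if $j\leq n-k$. For each of them $A_e(x)$ is non-zero, and we take the
$A_e(x)z^e$ as a basis of $W_j$. If $j\leq n-k$, the determinant of the
three components in this basis is
$$\det\begin{pmatrix}
1&1&1\\ j-k&j&j+k\\ \rho_{j-k}&\rho_j&\rho_{j+k}
\end{pmatrix}=k\Delta_j\neq0.$$
If $j>n-k$, then $W_j$ has dimension two and the first two components
have determinant $k$. In both cases $W_j\subset T$.

The substitution $z\mapsto x/z$ preserves $V$, permutes the $g_i$ and
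exchanges $W_j$ and $W_{-j}$. Hence $W_j\subset T$ for every $j$ that is
not divisible by $k$.

There remains the space $W_0=\C z^{-k}\oplus\C\oplus\C z^k$. The component
in $W_0$ of the third element is not constant, because $xA_k'(x)\neq0$.
Taking $h_1:=1$, we find that $T+\C h_1^n$ has codimension at most one
in~$W$. By polarisation, the span of the $n$-th powers of elements of $V$
contains all products of $n$ elements of $V$, and so equals $W$. We can
therefore choose $h_2\in V$ with $T+\C h_1^n+\C h_2^n=W$. In view
of~\eqref{relation}, Lemma~\ref{open} applies with $r=2$.
\end{proof}

\section{Construction of an admissible number}\label{parameter}

Let $n$, $k$ and $p$ be as in Theorem~\ref{prime}, and set $m:=p-k$. The
assumptions give
\begin{equation}\label{ranges}
k<p<n<2p,\qquad 1\leq m\leq\frac{n-k}{2},\qquad n-k<\frac k2.
\end{equation}
Fix a valuation $v$ on the field $\overline{\Q}\subset\C$ that extends the
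$p$-adic valuation, with $v(p)=1$. We write $a\equiv b$ when $v(a-b)>0$.

\subsection{Choice of the root}

By~\eqref{ranges} we have $v(n!)=1$. The three integers $l$, $l+j$ and
$n-j-2l$ in~\eqref{coefficients} add up to $n$, so at most one of them
reaches $p$. The first one does not, since $l\leq n/2$. Hence
\begin{equation}\label{valuations}
v(c_{j,l})=
\begin{cases}
0&\text{if } l+j\geq p\ \text{ or }\ n-j-2l\geq p,\\
1&\text{otherwise.}
\end{cases}
\end{equation}

Take $j=k$. As $n-k<p$, the valuation of $c_{k,l}$ is $1$ for $l<m$ and
$0$ for $l\geq m$. The index $l=m$ does occur in $A_k$,
by~\eqref{ranges}. The Newton polygon of $A_k$ thus begins with the
segment from $(0,1)$ to $(m,0)$, and $A_k$ has a root $x\in\overline{\Q}$
with
$$v(x)=\frac1m.$$
We fix such a root and check that it is admissible.

In the sum $xA_k'(x)=\sum_{l\geq1}l\,c_{k,l}\,x^l$, the term of index $m$
has valuation $1$, because $0<m<p$, and all the others have valuation
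greater than~$1$. The sum is therefore non-zero, and $x$ is a simple
root.

\subsection{Dominant terms}

For $1\leq j\leq n$ with $j\neq k$, define
$$\ell(j):=
\begin{cases}
p-j&\text{if } k<j<p,\\
0&\text{otherwise.}
\end{cases}$$

\begin{lem}\label{dominant}
For $1\leq j\leq n$ with $j\neq k$, we have $A_j(x)\neq0$ and
$\rho_j\equiv\ell(j)$.
\end{lem}

\begin{proof}
The term $c_{j,l}x^l$ has valuation $v(c_{j,l})+l/m$. We show that this
valuation is minimal for $l=\ell(j)$ and for no other index.

If $j\leq n-p$ or $j\geq p$, the term of index $0$ has valuation $0$
by~\eqref{valuations}, and the others have positive valuation.

Assume now that $n-p<j<p$. By~\eqref{valuations}, the term of index $l$
has valuation
$$1+\frac lm\quad\text{if } l<p-j,\qquad\qquad
\frac lm\quad\text{if } l\geq p-j.$$
If $j<k$, then $p-j>m$. The term of index $0$ has valuation $1$, and the
others have valuation greater than $1$. If $j>k$, then $p-j<m$. The index
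$p-j$ occurs in $A_j$, since $2p-j<2p-k\leq n$. Its term has valuation
$(p-j)/m<1$, which is smaller than all the others.

It follows that $A_j(x)$ and $xA_j'(x)$, divided by the term of index
$\ell(j)$, are congruent to $1$ and to $\ell(j)$ respectively.
\end{proof}

\subsection{The determinants}

Let $1\leq j\leq n-k$. Both $j$ and $k-j$ lie strictly between $0$ and
$k$, so Lemma~\ref{dominant} gives $\rho_j\equiv\rho_{k-j}\equiv0$ and
$$\Delta_j\equiv k-j+\ell(k+j)=
\begin{cases}
p-2j&\text{if } k+j<p,\\
k-j&\text{if } k+j\geq p.
\end{cases}$$
By~\eqref{ranges} we have $0<2j<k<p$. In both cases the right hand side is
an integer strictly between $0$ and $p$, and so $\Delta_j\neq0$.

The number $x$ is thus admissible for $(n,k)$, and Theorem~\ref{prime}
follows from Proposition~\ref{criterion}.

\section{The number of powers}\label{count}

\subsection{Large exponents}

Let $n\geq35$ and $k:=\lceil(2n+1)/3\rceil$, so that $2n<3k\leq 2n+3$. For
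$n=35$ we have $k=24$, and Theorem~\ref{prime} applies with $p=29$. For
$n\geq36$ we have $k\geq25$. By a theorem of Nagura~\cite{nagura}, for
every $k\geq25$ there is a prime $p$ with $k<p<6k/5$. Here
$$\frac{7k}{5}\leq\frac{14n+21}{15}\leq n,$$
so that $6k/5\leq(n+k)/2$, and Theorem~\ref{prime} applies again. Since
$k+2\leq\frac23n+3\leq n-1$, both assertions of the main theorem hold for
$n\geq35$.

\subsection{Smaller exponents}

If $p$ is a prime with $p+2\leq n<\frac32(p-1)$, Theorem~\ref{prime}
applies with $k=p-1$ and gives $p+1\leq n-1$ powers. We obtain the
following ranges.
$$\begin{array}{c|cccccc}
p&11&13&17&19&23&29\\ \hline
\text{least } n&13&15&19&21&25&31\\
\text{greatest } n&14&17&23&26&32&41
\end{array}$$
They cover all exponents from $10$ to $34$ except $10$, $11$, $12$ and
$18$. For these four, the appendix provides an admissible number for
$(n,n-3)$, and Proposition~\ref{criterion} gives $n-1$ powers. The main
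theorem is proved.

\subsection{Ranks of binary forms}

The $n$-rank of a complex binary form of degree $nd$ is the least number
of $n$-th powers of forms of degree $d$ that add up to it. A sum of $s$
such powers depends on $s(d+1)$ parameters. The $n$-rank of a general
form is therefore at least
\begin{equation}\label{generic}
\left\lceil\frac{nd+1}{d+1}\right\rceil,
\end{equation}
and equality is proved in~\cite{lors}. It is conjectured there that the
maximal $n$-rank is always $n$, and that the monomial $Z_0^{nd-1}Z_1$
attains it. Both assertions fail.

\begin{cor}\label{forms}
Let $n\geq35$.
\begin{enumerate}
\item The maximal $n$-rank of binary forms of degree $2n$ exceeds the
$n$-rank of a general form by at most two. In particular it is less
than~$n$.
\item For $d\geq3$, the $n$-rank of $Z_0^{nd-1}Z_1$ is less than that of a
general form of the same degree.
\end{enumerate}
\end{cor}

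\begin{proof}
The first assertion is the homogeneous form of the main theorem, combined
with~\eqref{generic}. For the second one, write
$Z_0^{nd-1}Z_1=(Z_0^{d-2})^n\cdot Z_0^{2n-1}Z_1$. The $n$-rank of this form
is at most $\frac23n+3$, and
$$\frac{2n}{3}+3<\frac{3n+1}{4}\leq\frac{nd+1}{d+1}$$
for $n\geq35$ and $d\geq3$.
\end{proof}

The count~\eqref{generic} also shows that the constant $2/3$ cannot be
lowered by applying the argument of Lemma~\ref{open} to all polynomials of
some degree $d\geq3$.

\section{Appendix: four small exponents}

Let $n\in\{10,11,12,18\}$ and $k:=n-3$, so that $3k>2n$. The polynomial
$A_k(X)=\binom n3+n(n-1)X$ has the simple root
$$x=-\frac{n-2}{6}.$$
We verify the two other conditions of Definition~\ref{admissible}. The
last one concerns $\Delta_1$, $\Delta_2$ and $\Delta_3$ only.

By~\eqref{coefficients},
$$A_j(x)=\binom nj\Big(1+\sum_{l\geq1}t_{j,l}\Big),\qquad
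xA_j'(x)=\binom nj\sum_{l\geq1}l\,t_{j,l},$$
where $l$ runs up to $(n-j)/2$ and
$$t_{j,l}=\binom{n-j}{2l}\binom{2l}{l}\binom{l+j}{l}^{-1}x^l,\qquad
t_{j,1}=\frac{(n-j)(n-j-1)}{j+1}\,x.$$
Let $v$ be the valuation of $\Q$ at a prime $p$. If $v(t_{j,l})\geq a>0$
for all $l$, then $A_j(x)\neq0$ and $v(\rho_j)\geq a$. We use two
standard facts: $\binom{2l}{l}$ is even, and a prime power that divides
$\binom{l+j}{l}$ is at most $l+j\leq n$.

\subsection{The exponent $10$}

Here $k=7$ and $x=-4/3$. We take $p=2$. Then $v(t_{j,l})\geq2$ for
$l\geq2$, and $v(t_{j,1})\geq3-v(j+1)$. So $A_j(x)\neq0$ for $j\neq7$, with
$v(\rho_3)\geq1$ and $v(\rho_j)\geq2$ for $j\neq3,7$. It follows that
$\Delta_j\equiv7-j$ modulo $4$, and that $\Delta_1$ and $\Delta_2$ are
non-zero. The numbers $t_{3,l}$ are $-14$, $112/3$, $-448/27$, and the
numbers $t_{4,l}$ are $-8$, $32/3$, $-256/189$. As $\rho_{10}=0$, we get
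$$\Delta_3=4+\rho_4-2\rho_3=4+\frac{1752}{437}-\frac{588}{209}>0.$$

\subsection{The exponent $11$}

Here $k=8$ and $x=-3/2$. We take $p=3$. Then $v(t_{j,l})\geq l-2>0$ for
$l\geq3$, and $v(t_{j,2})>0$ because $3$ divides $\binom42$. For $j\neq8$
we also have $v(t_{j,1})>0$. This is clear unless $3$ divides $j+1$, and
$t_{2,1}=-36$, $t_{5,1}=-15/2$. So $A_j(x)\neq0$ for $j\neq8$, and
$\Delta_j\equiv8-j$ modulo $3$. Hence $\Delta_1$ and $\Delta_3$ are
non-zero. The numbers $t_{2,l}$ are $-36$, $567/2$, $-567$, $1701/8$, and
the numbers $t_{6,l}$ are $-30/7$, $135/56$. As $\rho_{10}=0$, we get
$$\Delta_2=6+\rho_6-2\rho_2=6-\frac{30}{49}-\frac{5112}{847}<0.$$

\subsection{The exponent $12$}

Here $k=9$ and $x=-5/3$. We take $p=5$. Then $v(t_{j,l})\geq l-1>0$ for
$l\geq2$, and $v(t_{j,1})>0$ for $j\neq4,9$. Moreover $1+t_{4,1}=-53/3$ has
valuation $0$. So $A_j(x)\neq0$ for $j\neq9$. The number $\rho_4$ does not
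occur in $\Delta_1$, $\Delta_2$ or $\Delta_3$, which are thus congruent to
$8$, $7$ and $6$ modulo $5$. None of them vanishes.

\subsection{The exponent $18$}

Here $k=15$ and $x=-8/3$. We take $p=2$. Then $v(t_{j,l})\geq3$ for
$l\geq2$, and $v(t_{j,1})\geq4-v(j+1)$. So $A_j(x)\neq0$ for $j\neq15$. For
$j=1,2,3$ we have $v(\rho_j)\geq2$ and $v(\rho_{15\pm j})\geq3$. The
numbers $\Delta_1$, $\Delta_2$ and $\Delta_3$ are thus congruent to $14$,
$13$ and $12$ modulo $8$, and none of them vanishes.

\end{document}
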